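\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{{\rm CH}}

\title{Smash-nilpotent Griffiths cycles on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voevodsky conjectured that every numerically trivial cycle has a vanishing external power. We prove this for differences of linear subspaces in large families of smooth hypersurfaces of any odd dimension $n\geq3$. These cycles have vanishing external square. When the Hodge level is at least $3$, they are linearly independent modulo algebraic equivalence on a very general member of the family, and no nonzero combination of them comes from a homologically trivial cycle on an abelian variety. We obtain smash-nilpotent subspaces of arbitrarily large dimension in Griffiths groups of hypersurfaces, also for hypersurfaces defined over $\Q$.
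\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety. Chow groups are taken with rational coefficients, and so is homology unless otherwise stated. We write ${\rm Griff}_m(X)$ for the space of homologically trivial $m$-cycles modulo algebraic equivalence. A cycle $z$ on $X$ is \emph{smash-nilpotent} if $z^{\times k}=0$ in $\CH(X^k)$ for some $k$. Voevodsky \cite{voe} and Voisin \cite{voi} proved that algebraically trivial cycles have this property.

\begin{conj}[Voevodsky \cite{voe}]\label{conj}
Every numerically trivial cycle is smash-nilpotent.
\end{conj}

The conjecture thus has to be tested on nonzero elements of Griffiths groups. Kahn and Sebastian \cite{ks} proved it for abelian threefolds, and Sebastian \cite{seb} for $1$-cycles on varieties dominated by products of curves. Their proofs rest on the finite dimensionality of the motives of curves \cite{kim}, and they cover the Ceresa cycle. Further cases are treated in \cite{bmt}, \cite{lat}, \cite{op}. As far as we know, the published cases reduce either to algebraically trivial cycles or to motives of abelian type.

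The first known nonzero elements of Griffiths groups are of a different kind. They include the difference of two lines on a very general quintic threefold \cite{gri}, a variety whose motive is not of abelian type and is not known to be finite dimensional. We prove here Conjecture \ref{conj} for cycles of this kind on the following hypersurfaces.

Fix integers $m\geq1$, $d\geq3$ and $1\leq r\leq d-2$, and put $n=2m+1$. Let $S\subset\PP^n$ be defined by
\begin{equation}\label{eqf}
f=x_1x_2^{d-1}+x_2x_3^{d-1}+\dots+x_nx_{n+1}^{d-1}.
\end{equation}
It contains the two disjoint $m$-planes
$$P=\{x_2=x_4=\dots=x_{n+1}=0\},\qquad P'=\{x_1=x_3=\dots=x_n=0\}.$$
We will see that $S$ has a single singular point. Choose a linear form $\ell(x_1,\dots,x_{n+1})$ with rational coefficients such that $T:=S\cap\{\ell=0\}$ is smooth, and distinct rational numbers $a_1,\dots,a_r$. Put $\Pi=\prod_j(x_0-a_j\ell)$. For $G\in B:=H^0(\PP^{n+1},\mathcal O(d-r))$, define
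\begin{equation}\label{eqX}
X_G=\{f+\Pi G=0\}\subset\PP^{n+1}.
\end{equation}
This hypersurface is smooth for general $G$. Its section $S_j$ by the hyperplane $x_0=a_j\ell$ is a copy of $S$. Denoting by $P_j,P'_j\subset S_j$ the copies of $P,P'$, we get homologically trivial cycles
$$z_j=[P'_j]-[P_j]\in\CH_m(X_G),\qquad j=1,\dots,r.$$
For $r=1$, the only condition imposed on $X_G$ is that one hyperplane section be $S$.

\begin{theo}\label{theo1}
If $X=X_G$ is smooth, then $z_j\times z_j=0$ in $\CH_{2m}(X\times X)$ for each $j$. Every linear combination $z$ of the $z_j$ satisfies $z^{\times(r+1)}=0$.
\end{theo}

The next result shows that this vanishing is explained neither by algebraic equivalence nor by abelian varieties. The assumption $m(d-2)\geq3$ is equivalent to $F^{m+2}H^n(X)\neq0$. It only excludes cubic threefolds, quartic threefolds and cubic fivefolds.

\begin{theo}\label{theo2}
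Assume that $m(d-2)\geq3$ and that $G$ is very general.

(i) The cycles $z_1,\dots,z_r$ are linearly independent in ${\rm Griff}_m(X_G)$.

(ii) No nontrivial linear combination of them is the image, under a correspondence, of a homologically trivial cycle on an abelian variety or on a product of curves.
\end{theo}

Taking $r=d-2$ gives:

\begin{coro}\label{coro}
If $m(d-2)\geq3$, there are smooth hypersurfaces $X$ of degree $d$ and dimension $2m+1$ on which the smash-nilpotent cycles span a subspace of dimension at least $d-2$ of ${\rm Griff}_m(X)$.
\end{coro}

For instance, there are smooth quintic threefolds containing two disjoint lines whose difference has infinite order modulo algebraic equivalence and has vanishing square. Such examples also exist over $\Q$.

\begin{theo}\label{theo3}
Assume that $m(d-2)\geq3$. For all $G\in B(\Q)$ outside a thin set, $X_G$ is smooth and $z_1,\dots,z_r$ are linearly independent in ${\rm Griff}_m(X_{G,\C})$.
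\end{theo}

\begin{rema}{\rm
These results are special cases of Conjecture \ref{conj}. We do not prove it for all cycles on $X_G$, and the case of two lines on a very general quintic threefold is not covered.}
\end{rema}

Theorem \ref{theo1} is obtained by computing the class of the diagonal of $S_j$ in $X\times X$ in two ways. One is a well-known excess formula, used for example in \cite{flv}. The other comes from a decomposition of the diagonal of the divisor itself, as in the use of rational curves on $K3$ surfaces by Beauville and Voisin \cite{bv}. The hypersurface $S$ is chosen so that the two expressions differ by the single term $z_j\times z_j$. Equations similar to (\ref{eqf}) were used by Barthel and Dimca \cite{bd} to construct hypersurfaces with the homology of projective space. Theorem \ref{theo2} follows Griffiths' strategy \cite{gri}, part (ii) uses an argument of Deligne \cite[\S7]{delk3}, and Theorem \ref{theo3} uses the specialization method of Terasoma \cite{ter} and Serre \cite{ser}.

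The paper is organized as follows. Section \ref{sec2} describes the diagonal of $S$, and Theorem \ref{theo1} is proved in Section \ref{sec3}. In Section \ref{sec4} we study the monodromy of the family (\ref{eqX}). Theorems \ref{theo2} and \ref{theo3} are deduced from this in Section \ref{sec5}.

\section{The diagonal of $S$}\label{sec2}

\begin{lemm}\label{lemS}
(i) The only singular point of $S$ is $p=(1:0:\dots:0)$.

(ii) $S$ has a paving by affine spaces, with two cells of dimension $m$ and one cell of each other dimension between $0$ and $2m$.
\end{lemm}

\begin{proof}
(i) We have $\partial_1f=x_2^{d-1}$ and
$$\partial_if=x_{i+1}^{d-1}+(d-1)x_{i-1}x_i^{d-2}\qquad(2\leq i\leq n).$$
As $d\geq3$, the vanishing of these derivatives gives successively $x_2=\dots=x_{n+1}=0$. All the derivatives of $f$ vanish at $p$.

(ii) For $0\leq k\leq m+1$, let $Y_k=S\cap\{x_2=x_4=\dots=x_{2k}=0\}$, so that $Y_0=S$ and $Y_{m+1}=P$. For $k\leq m$, the equation of $Y_k$ in this linear space is $\sum_{i\geq2k+1}x_ix_{i+1}^{d-1}=0$. The variable $x_{2k+1}$ occurs only in its first term. On $Y_k\setminus Y_{k+1}$ we can set $x_{2k+2}=1$ and solve for $x_{2k+1}$, so $Y_k\setminus Y_{k+1}\cong\mathbb A^{2m-k}$. Together with the usual paving of $P=\PP^m$, this gives the result.
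\end{proof}

By \cite[Example 19.1.11]{ful}, $S$ has no odd homology, and the cycle class maps
\begin{equation}\label{eqcl}
\CH_*(S)\to H_{2*}(S),\qquad \CH_*(S\times S)\to H_{2*}(S\times S)
\end{equation}
are isomorphisms. Let $h$ be the hyperplane class on $S$, and put
$$h_i=h^i\cap[S],\qquad \zeta=[P']-[P].$$

\begin{prop}\label{propdiag}
The classes $h_m,\zeta$ form a basis of $H_{2m}(S)$. There is a nonzero rational number $c$ such that
\begin{equation}\label{eqdiag}
[\Delta_S]=\frac1d\sum_{i=0}^{2m}h_i\times h_{2m-i}+c\,\zeta\times\zeta\quad{\rm in}\ \CH_{2m}(S\times S).
\end{equation}
\end{prop}

\begin{proof}
The plane $P'$ lies in the smooth locus of $S$, hence has a cohomology class $p'\in H^{2m}(S)$. Its normal bundle is the kernel of a surjection $\mathcal O(1)^{m+1}\to\mathcal O(d)$. So $\nu:=\int_Sp'^2$ is the coefficient of $t^m$ in $(1+t)^{m+1}/(1+dt)$, that is,
$$\nu=\frac{1-(1-d)^{m+1}}{d}.$$
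This is a nonzero integer because $d\geq3$. Put $u=p'-h^m/d$. Since $P$ and $P'$ are disjoint and have degree $1$, we find
$$\langle u,h_m\rangle=0,\qquad\langle h^m,\zeta\rangle=0,\qquad\langle u,\zeta\rangle=\nu,\qquad\int_Su^2=\nu-\frac1d.$$
Also $\langle h^i,h_{2m-i}\rangle=d$. By Lemma \ref{lemS}, (ii), the $h^i$ together with $u$ therefore form a basis of $H^*(S)$, and the $h_i$ together with $\zeta$ form a basis of $H_*(S)$.

Let $c=(\nu-1/d)/\nu^2$, which is nonzero since $\nu$ is an integer. For $\alpha,\beta$ in the above basis of $H^*(S)$, both sides of (\ref{eqdiag}) pair with $\alpha\times\beta$ to give $\int_S\alpha\beta$. Thus (\ref{eqdiag}) holds in homology, and by (\ref{eqcl}) it holds in the Chow group.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{sec3}

Let $H\in\CH^1(X)$ be the hyperplane class and let $\Delta:X\to X\times X$ be the diagonal map. The diagonal of $\PP^{n+1}$ meets $X\times X$ along $\Delta(X)$, with excess bundle $\mathcal O_X(d)$. Restricting its K\"unneth decomposition and using $H^{n+1}=0$, we get from the excess intersection formula \cite[Theorem 6.3]{ful}
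\begin{equation}\label{eqexcess}
\Delta_*H=\frac1d\sum_{i=1}^{n}H^i\times H^{n+1-i}\quad{\rm in}\ \CH_{2m}(X\times X).
\end{equation}
On the other hand, the inclusion of $S\cong S_j$ in $X$ sends $h_i$ to $H^{i+1}$ and $\zeta$ to $z_j$. The push-forward of (\ref{eqdiag}) to $X\times X$ is thus
\begin{equation}\label{eqpush}
\Delta_*H=\frac1d\sum_{i=1}^{n}H^i\times H^{n+1-i}+c\,z_j\times z_j.
\end{equation}
As $c\neq0$, (\ref{eqexcess}) and (\ref{eqpush}) give $z_j\times z_j=0$.

If $z=\sum_jc_jz_j$, every monomial in the expansion of $z^{\times(r+1)}$ contains some $z_j$ twice. After permuting the factors of $X^{r+1}$, it is the external product of $z_j\times z_j$ with another cycle, hence is zero. \qed

\section{Monodromy}\label{sec4}

The base locus of the family (\ref{eqX}) is $D=S_1\cup\dots\cup S_r$. Any two of the $S_j$ meet exactly along $T$. Let $p_j$ be the singular point of $S_j$. It does not lie on $T$, since $T$ is a smooth Cartier divisor in $S_j$. Put
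$$V=\PP^{n+1}\setminus\{\Pi=0\},\qquad V_G=X_G\cap V=X_G\setminus D.$$
The variety $V$ is the product of $\mathbb A^n$ with the complement of $r$ points in $\PP^1$. In particular it is affine and $H^n(V)=0$.

\begin{lemm}\label{lemsmooth}
The general $X_G$ is smooth. The monodromy group of the family, acting on $H^n(X_G)$, contains a transvection $x\mapsto x\pm\langle x,\delta\rangle\delta$ with $\delta\neq0$.
\end{lemm}

\begin{proof}
Assume that $G(p_j)\neq0$ for all $j$. Along $D$, the differential of $f+\Pi G$ is $df+G\,d\Pi$. At a point of $D$ where $\Pi$ has a simple zero and $G\neq0$, the coefficient of $dx_0$ in this form is nonzero. The remaining points of $D$ are different from the $p_j$, and there the form equals $df\neq0$. So $X_G$ is smooth along $D$, and the first statement follows from Bertini's theorem.

Fix $q\in V$. Since $d-r\geq2$, the forms $G$ realize all $2$-jets at $q$, and those vanishing to order $2$ at $q$ have no other common zero. Consequently, a general $X_G$ which is singular at $q$ has an ordinary double point there and no other singularity, and the family contains a transverse smoothing of this point. The Picard--Lefschetz formula provides the transvection. Its vanishing cycle is nonzero because, in the family of all hypersurfaces of degree $d$, the vanishing cycles are conjugate up to sign and span $H^n(X_G)\neq0$.
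\end{proof}

Let $\zeta_j\in H_{2m}(D)$ be the class of $P'_j-P_j$.

\begin{lemm}\label{lemseq}
If $X=X_G$ is smooth, there is an exact sequence
\begin{equation}\label{eqseq}
0\to H_n(X)\to H_n(X,D)\stackrel{\partial}{\to}H_{2m}(D)\to H_{2m}(X).
\end{equation}
The classes $\zeta_1,\dots,\zeta_r$ are linearly independent.
\end{lemm}

\begin{proof}
By \cite[Proposition 8.2.7]{del3}, the image of $H_n(D)$ in $H_n(X)$ is the image of the homology of a desingularization of $D$. The latter map factors through $\bigoplus_jH_n(S_j)$, which vanishes as $n$ is odd. This proves (\ref{eqseq}).

By the Mayer--Vietoris sequence, the components of an element of the kernel of $\bigoplus_jH_{2m}(S_j)\to H_{2m}(D)$ all come from $H_{2m}(T)$. As $T$ is a smooth hypersurface of odd dimension, the image of $H_{2m}(T)$ in $H_{2m}(S_j)$ is $\Q h_m$. We conclude by Proposition \ref{propdiag}.
\end{proof}

By duality, $H_n(X_G,D)$ is identified with $H^n(V_G)$, and the first map of (\ref{eqseq}) with the restriction map. Over a sufficiently small dense Zariski open set $U\subset B$, we thus have an inclusion of complex local systems $\mathbb H_X\subset\mathbb H_V$, with stalks $H^n(X_G,\C)\subset H^n(V_G,\C)$.

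\begin{prop}\label{propmon}
The local system $\mathbb H_X$ is irreducible. No nonzero vector in a stalk of $\mathbb H_V$ has finite orbit under monodromy.
\end{prop}

The proof uses the Radon transform. Let $\PP$ be a projective space of dimension $N$, let $\check\PP$ be its dual, and let $\alpha,\beta$ be the projections from the incidence variety to $\PP$ and $\check\PP$. For a perverse sheaf $K$ on $\PP$, put
$$R(K)=R\beta_*\alpha^*K[N-1],\qquad R^0(K)={}^pH^0(R(K)).$$

\begin{theo}[Brylinski \cite{bry}, see also {\cite[Chapter IV]{kw}}]\label{theoradon}
The functor $R^0$ induces an equivalence between the quotients of the categories of perverse sheaves on $\PP$ and on $\check\PP$ by their subcategories of constant perverse sheaves.
\end{theo}

\begin{proof}[Proof of Proposition \ref{propmon}]
The linear system $\C f\oplus\Pi B$ defines a locally closed embedding $\iota:V\to\PP$, with $N=\dim B>n+1$, and $B$ is an affine chart of $\check\PP$. As $V$ is affine, $K=R\iota_*\C[n+1]$ is perverse. Let $IC\subset K$ be the intersection complex of the closure $\overline V$. It is simple and nonconstant. By adjunction, a nonzero subobject of $K$ has nonzero restriction to $V$, hence contains $IC$.

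\smallskip
\emph{Step 1: $R^0(K)$ has no nonzero constant subobject.} Let $\alpha',\beta'$ be the projections from the complement of the incidence variety. There is a distinguished triangle
$$R\Gamma(\PP,K)\otimes\C_{\check\PP}[N-1]\to R(K)\to C:=R\beta'_!\alpha'^*K[N].$$
Since $\alpha'$ is smooth of relative dimension $N$ and $\beta'$ is affine, $C$ lies in ${}^pD^{\geq0}$. Since $H^{-1}(\PP,K)=H^n(V,\C)=0$, the sheaf $R^0(K)$ injects into ${}^pH^0(C)$. Finally, $\alpha'$ is an $\mathbb A^N$-bundle and $2N>n+1$, so
$${\rm Hom}(\C[N],{}^pH^0(C))=H^{-N}(\check\PP,C)=H^{-2N}(\PP,K)=0.$$

\emph{Step 2.} By Theorem \ref{theoradon}, $R^0(IC)$ has exactly one nonconstant simple constituent $I$, of multiplicity one. By Step 1, a nonzero subobject of $R^0(K)$ remains nonzero in the quotient category. It corresponds there to a nonzero subobject of $K$, and therefore has $I$ as a constituent.

\smallskip
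\emph{Step 3.} After shrinking $U$, generic base change identifies $R^0(K)_{|U}$ with $\mathbb H_V[N]$. It also shows that $R^0(IC)_{|U}[-N]$ is the local system with stalks $IH^n(\overline{V_G},\C)$. By the decomposition theorem, the image of $IH^n(\overline{V_G},\C)$ in $H^n(V_G,\C)$ is the image of the cohomology of any smooth compactification of $V_G$, for example of $X_G$. Hence $\mathbb H_X[N]$ is a quotient of $R^0(IC)_{|U}$.

Now $\mathbb H_X$ is semisimple by Deligne's theorem, and it is nonconstant by Lemma \ref{lemsmooth}. It follows that $I_{|U}=\mathbb I[N]$ for a nontrivial irreducible local system $\mathbb I$, and that $\mathbb H_X$ is the direct sum of $\mathbb I$ and a constant local system.

\smallskip
\emph{Step 4.} Let $\mathbb L\subset\mathbb H_V$ be a nonzero local subsystem, and let $j:U\to\check\PP$ be the inclusion. The kernel of
$$R^0(K)\to{}^pH^0\big(Rj_*(\mathbb H_V/\mathbb L)[N]\big)$$
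is a subobject of $R^0(K)$ which restricts to $\mathbb L[N]$ on $U$. By Step 2, $\mathbb I$ is a constituent of $\mathbb L$. So $\mathbb H_V$ has no nonzero constant subsystem, and $\mathbb H_X=\mathbb I$ is irreducible. The vectors with finite orbit form a local subsystem of $\mathbb H_V$ with finite monodromy. This subsystem is zero, because $\mathbb I$ has infinite monodromy by Lemma \ref{lemsmooth}.
\end{proof}

\section{Proof of Theorems \ref{theo2} and \ref{theo3}}\label{sec5}

In this section $m(d-2)\geq3$. We consider a nontrivial rational combination $z=\sum_jc_jz_j$ and put $\xi=\sum_jc_j\zeta_j$. By Lemma \ref{lemseq}, $\xi\neq0$. Recall that the Abel--Jacobi invariant of $z$ is the class of the extension
\begin{equation}\label{eqext}
0\to H_n(X)(-m)\to\partial^{-1}(\Q\xi)\to\Q\xi\to0
\end{equation}
deduced from (\ref{eqseq}), where $\partial^{-1}(\Q\xi)\subset H_n(X,D)(-m)$. This holds for mixed Hodge structures and, with $\Q_l$-coefficients, for Galois modules \cite[\S9]{jan}.

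\subsection{Very general hypersurfaces}

Let $\widetilde U$ be the universal cover of $U$. We choose $G$ so that each of the countably many closed analytic conditions on flat rational sections considered below holds at a lift of $G$ only if it holds on all of $\widetilde U$. We also assume that $G$ is Hodge generic. Put $X=X_G$.

\begin{lemm}\label{lemaj}
The Abel--Jacobi invariant of $z$ is nonzero in $J^{m+1}(X)\otimes\Q$.
\end{lemm}

\begin{proof}
Otherwise (\ref{eqext}) splits, so there is a Hodge class $\gamma\in H_n(X,D)(-m)$ with $\partial\gamma=\xi$. By the choice of $G$, it remains a Hodge class over $\widetilde U$. Its monodromy translates are then Hodge classes with the same boundary $\xi$. The difference of two of them is a Hodge class in $H_n(X)(-m)$, which has weight $-1$, so it is zero. Hence $\gamma$ is a nonzero invariant vector, contradicting Proposition \ref{propmon}.
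\end{proof}

We say that a rational Hodge structure is \emph{of abelian type} if it belongs to the Tannakian category generated by the cohomology of abelian varieties. The Lie algebra of its Mumford--Tate group then has only the Hodge types $(-1,1)$, $(0,0)$ and $(1,-1)$, since it is a subquotient of ${\rm End}\,H^1(A)$ for some abelian variety $A$.

\begin{lemm}\label{lemab}
No nonzero Hodge substructure of $H^n(X)$ is of abelian type.
\end{lemm}

\begin{proof}
We first observe that no nonzero rational class is orthogonal to $F^{m+2}H^n(X)$. Indeed, by the choice of $G$, the whole monodromy orbit of such a class would be orthogonal to $F^{m+2}H^n(X)\neq0$, whereas this orbit spans $H^n(X)$ by Proposition \ref{propmon}. Thus every nonzero rational class has a nonzero Hodge component of some type $(a,b)$ with $a-b\geq3$.

Let $H'\neq0$ be a Hodge substructure. The Mumford--Tate group of $H^n(X)$ contains a subgroup of finite index of the monodromy group \cite[Proposition 7.5]{delk3}. Its Lie algebra therefore contains the operator $N_\delta=\langle\,\cdot\,,\delta\rangle\delta$ for every $\delta$ in the orbit of the vanishing cycle of Lemma \ref{lemsmooth}. These classes span $H^n(X)$, so one of them is not orthogonal to $H'$. As $N_\delta$ preserves $H'$, this $\delta$ belongs to $H'$.

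The intersection form is nondegenerate on $H'$, and it identifies $N_{\delta|H'}$ with $\pm\delta\otimes\delta$. By the first observation, this endomorphism has a nonzero component of type $(k,-k)$ for some $k\geq3$. It lies in the Lie algebra of the Mumford--Tate group of $H'$, so $H'$ is not of abelian type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Suppose that $z=\Gamma_*w$, where $w$ is homologically trivial on an abelian variety or a product of curves $Y$. By Lemma \ref{lemab}, the morphism from $H^*(Y)$ to $H^n(X)$ induced by $\Gamma$ is zero. The Abel--Jacobi map is compatible with correspondences, so the Abel--Jacobi invariant of $z$ vanishes. This contradicts Lemma \ref{lemaj} and proves (ii). Statement (i) follows, because an algebraically trivial cycle is the image of a $0$-cycle of degree $0$ on a curve.
\end{proof}

\subsection{Hypersurfaces over $\Q$}

\begin{proof}[Proof of Theorem \ref{theo3}]
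The family is defined over $\Q$, and we may assume that $U$ is too. Fix a prime $l$, and consider the representation of the arithmetic fundamental group of $U$ on $H_n(X_G,D;\Q_l)(-m)$. For $G\in U(\Q)$ outside a thin set, the image of ${\rm Gal}(\overline\Q/\Q)$ equals the image of the whole fundamental group (\cite{ter}, \cite[\S10.6]{ser}). In particular it contains the geometric monodromy group. Fix such a $G$ and put $X=X_G$.

Let $M\subset H_n(X_{\overline\Q},\Q_l)(-m)$ be the sum of the images of the groups $H_1(C,\Q_l)$ under all correspondences from smooth projective curves $C$ over $\overline\Q$. It is stable under the Galois group. It is a proper subspace, since it comes from a Hodge substructure of level at most $1$ and $F^{m+2}H^n(X)\neq0$. By Proposition \ref{propmon}, $M=0$.

Suppose that $z$ is algebraically trivial over $\C$, hence over $\overline\Q$. Then $z=\Gamma_*w$, where $w$ is a $0$-cycle of degree $0$ on a curve and all the data are defined over a number field $k$. As $M=0$, the $l$-adic Abel--Jacobi invariant of $z$ over $k$ vanishes. By (\ref{eqext}), $\xi$ lifts to a vector of $H_n(X,D;\Q_l)(-m)$ fixed by ${\rm Gal}(\overline\Q/k)$. This nonzero vector has finite Galois orbit, hence finite orbit under the geometric monodromy group. This contradicts Proposition \ref{propmon}.
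\end{proof}

\end{document}
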